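\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Eigenspaces in a K\"ahler class]
{On the eigenspaces of the Hodge Laplacian in a K\"ahler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact K\"ahler manifold the eigenspaces of the Laplace--Beltrami operator on forms are modules over a Lie superalgebra. Jakobson, Strohmaier and Zelditch found the average frequency of each irreducible module. We describe the individual eigenspaces with positive eigenvalue. In every K\"ahler class, each bigraded module allowed by the K\"ahler identities and by complex conjugation occurs as an eigenspace, and it does so in exactly the codimension given by the von Neumann--Wigner count. Outside a set of infinite codimension, Arnold's transversality hypothesis holds for all positive eigenvalues simultaneously. We also obtain the optimal remainder in the formula for the average frequencies, and a smaller one for generic metrics.
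\end{abstract}

\maketitle

\section{Introduction}

Symmetries force multiplicities in the spectrum of a geometric operator. On a compact K\"ahler manifold $X$ of complex dimension $m$, the Laplace--Beltrami operator $\Delta$ on forms commutes with $\partial$, $\bar\partial$, the Lefschetz operator $L$ and their adjoints. Jakobson, Strohmaier and Zelditch \cite{JSZ} classified the irreducible modules $H_k$ of the resulting Lie superalgebra $\mathfrak g$. If $m_k(\lambda)$ is the multiplicity of $H_k$ in the eigenspace $V_\lambda$, and $N(\lambda)$ is the counting function of $\Delta$, their Theorem 4.1 states that
\begin{gather}\label{jsz}
 \frac1{N(\lambda)}\sum_{0<\lambda'\le\lambda}m_k(\lambda')\longrightarrow \frac{r_k}{4^m},
\end{gather}
where $r_k$ is the multiplicity of $H_k$ in a model representation on $\wedge^*\C^{2m}$. Being an average, \eqref{jsz} does not tell which modules can be eigenspaces, or how exceptional each of them is. Some restrictions were found by Arapura \cite{Ara}, and \cite[Remark 4.2]{JSZ} asks whether the eigenspaces of a generic K\"ahler metric are irreducible.

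In this paper we answer these questions in every K\"ahler class. As a bigraded module, $V_\lambda$ is determined by its \emph{type} $n=(n_{p,q})_{p+q\le m-1}$, where $n_{p,q}=n_{q,p}$ is the dimension of the space of primitive co-closed $(p,q)$-forms in $V_\lambda$. One has $m_k(\lambda)=\sum_{p+q=m-1-k}n_{p,q}$. We show that every non-zero symmetric array $n$ of non-negative integers is the type of an eigenspace for some metric in the class (Theorem \ref{realize}). The metrics for which this happens form a set of codimension exactly $D(n)-1$, where
\begin{gather}\label{Dn}
 D(n)=\sum_p\frac{n_{p,p}(n_{p,p}+1)}2+\sum_{p>q}n_{p,q}^2 .
\end{gather}
Codimension is measured here by intersecting with generic finite dimensional families (Theorem \ref{arnold} and Corollary \ref{sharp}). The underlying fact is that, outside a set of infinite codimension, the K\"ahler potential can perturb finitely many eigenspaces independently and in every way compatible with the symmetries. As a special case we obtain the generic irreducibility asked for in \cite{JSZ}, once the bidegree is counted among the symmetries. Moreover, the distinct positive eigenvalues of a generic metric are algebraically independent. As for \eqref{jsz} itself, we refine it by bidegree and show that the error is $O(\lambda^{-1/2})$. This is optimal for $m\ge2$, and the error is $o(\lambda^{-1/2})$ for generic metrics (Theorem \ref{weyl}).

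The count \eqref{Dn} for matrices goes back to von Neumann and Wigner \cite{vNW}. Arnold \cite{Arn} proposed that such counts apply to geometric operators, and Colin de Verdi\`ere \cite{CdV88} formulated the transversality hypothesis that is needed. For the Laplacian on functions, generic simplicity is due to Uhlenbeck \cite{Uhl}. The work closest to ours is that of Greilhuber and Kepplinger \cite{GK}, who proved that for functions the hypothesis fails only in infinite codimension, also within a conformal class. This essentially covers the codimension count when $m=1$. For forms and general Riemannian metrics there are genericity results in real dimensions three and five \cite{EP,Kep,GH}, and constructions of multiple eigenvalues \cite{Jam}.

In a K\"ahler class only one real function can be varied, although $\Delta$ acts on a bundle of rank $4^m$. A failure of transversality therefore gives a single scalar quadratic relation between eigenforms. We differentiate this relation repeatedly along rapidly oscillating potentials. This turns it first into a tensor relation, and then into the vanishing of all jets of a finite rank kernel, which contradicts unique continuation. To construct eigenspaces of a given type we combine transversality with an extremal argument near the Fubini--Study metric, and then implant projective spaces into $X$.

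\section{K\"ahler potentials}

Let $(X,\omega,J)$ be a compact connected K\"ahler manifold of complex dimension $m\ge1$. Fix a closed set $Y\subset X$ with non-empty interior. Let $C_Y^\infty$ be the space of smooth real functions supported in $Y$, and put
$$
 \cK=\{\varphi\in C_Y^\infty:\ \omega_\varphi=\omega+\ddb\varphi>0\}.
$$
For $Y=X$ this parametrizes the K\"ahler class, but $Y$ may also be a small ball. The set $\cK$ is convex and open in a separable Fr\'echet space. A map on it is called smooth if all iterated directional derivatives exist and are jointly continuous.

Let $\cB$ be a closed manifold of dimension $d\ge0$. A \emph{family} is a smooth map $\cB\ni\beta\mapsto\varphi_\beta\in\cK$. With the topology of $C^\infty(\cB\times X)$ the families form a Baire space. A property is \emph{generic} if it holds on a countable intersection of open dense sets. Generic metrics correspond to the case where $\cB$ is a point. We use Sard's theorem in the following form.

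\begin{lem}\label{sard}
Let $G$ be a smooth map from an open subset of $\cK\times\R^e$ to $\R^N$. Call a zero of $G$ regular if $dG$ is onto there. For a generic family, the map $(\beta,c)\mapsto G(\varphi_\beta,c)$ is a submersion at each point for which $(\varphi_\beta,c)$ is a regular zero. In particular there are no such points if $N>d+e$.
\end{lem}

\begin{proof}
The regular zeros are covered by countably many closed sets $W$, bounded in $c$, with the following property: there is a finite dimensional space $F\subset C^\infty_Y$ such that $dG$ maps $F\times\R^e$ onto $\R^N$ throughout a neighbourhood $W'$ of $W$. The families satisfying the conclusion at the zeros in $W$ form an open set, by compactness. The map $(\psi,\beta,c)\mapsto G(\varphi_\beta+\psi,c)$, with $\psi\in F$, is a submersion where its argument lies in $W'$. By parametric transversality, $\varphi_\beta+\psi$ belongs to this open set for almost every small $\psi$. So the set is also dense.
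\end{proof}

\section{The Hodge Laplacian on primitive co-closed forms}

We write $\langle\cdot,\cdot\rangle$ for the pointwise hermitian product and $(\cdot,\cdot)$ for the $L^2$ product. A form $u$ is primitive if $L^*u=0$. Recall that $[L^*,\partial]=i\bar\partial^*$, $[L^*,\bar\partial]=-i\partial^*$, and that $[L^*,L]=m-r$ on $r$-forms.

\subsection{The type of an eigenspace}\label{types}

For $\lambda=2\mu>0$ let $E_\lambda^{p,q}$ be the space of primitive co-closed $(p,q)$-forms in $V_\lambda$. Put $E_\lambda=\bigoplus E_\lambda^{p,q}$ and $n_{p,q}(\lambda)=\dim E^{p,q}_\lambda$. Conjugation exchanges $E_\lambda^{p,q}$ and $E_\lambda^{q,p}$.

By \cite[Theorem 3.1, Corollary 3.3]{JSZ}, $V_\lambda$ is an orthogonal sum of modules $H_k$. The module $H_k$ is the tensor product of the $sl_2$-module of highest weight $k$ with $\wedge^*\C^2$, and the normalized differentials act on the second factor by exterior multiplication. Under $L,L^*$ it splits into modules of highest weights $k+1,k,k,k-1$, the last being absent if $k=0$. The joint kernel of $L^*,\partial^*,\bar\partial^*$ in $H_k$ is the line of weight $k+1$, which consists of forms of degree $m-k-1$. Hence
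$$
 V_\lambda\cong\bigoplus_{p+q\le m-1}H_{k}\otimes E_\lambda^{p,q},\qquad k=m-1-p-q .
$$
We keep this meaning of $k$ whenever $p,q$ are given. For $u\in E^{p,q}_\lambda$ the K\"ahler identities give $L^*\ddb u=-\mu u$. The primitive forms in the module generated by $u$ are therefore spanned by
\begin{gather*}
 A_0u=u,\qquad A_1u=\mu^{-1/2}\partial u,\qquad A_2u=\mu^{-1/2}\bar\partial u,\\
 A_3u=\mu^{-1}\ddb u+\tfrac1{k+1}Lu .
\end{gather*}
The maps $A_0,A_1,A_2$ are isometric, and $\|A_3u\|^2=\frac k{k+1}\|u\|^2$. For $a+b\le m$ the space of primitive $(a,b)$-forms in $V_\lambda$ is thus the orthogonal sum
\begin{gather}\label{prim}
 A_0E_\lambda^{a,b}\oplus A_1E_\lambda^{a-1,b}\oplus A_2E_\lambda^{a,b-1}\oplus A_3E_\lambda^{a-1,b-1},
\end{gather}
in which all four maps are injective.

Let $I$ be a bounded interval with positive endpoints that are not eigenvalues for $\omega_{\varphi_0}$. The Riesz formula shows that the spectral projection $\Pi_I$ depends smoothly on $\varphi$ near $\varphi_0$. The space $E_I=\bigoplus_{\lambda\in I}E_\lambda$ is the kernel, in the range of $\Pi_I$, of
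$$
 \mathcal N=LL^*+\Delta^{-1}(\partial\partial^*+\bar\partial\bar\partial^*).
$$
This operator belongs to the enveloping algebra of $\mathfrak g$, so its eigenvalues lie in a finite set depending only on $m$. The projection onto $E_I$ is consequently a fixed polynomial in $\mathcal N$ times $\Pi_I$, and it too is smooth in $\varphi$.

Let $n_{p,q}=\dim E_I^{p,q}$. Choose smooth orthonormal frames $(u_i)$ of these spaces, so that the frame for $(q,p)$ is the conjugate of that for $(p,q)$. The matrices $(\Delta u_i,u_j)$ define a smooth map $M_I$ with values in
$$
 \Herm(n)=\{(M^{p,q}):\ M^{p,q}\text{ hermitian of size }n_{p,q},\ M^{q,p}=\overline{M^{p,q}}\}.
$$
This is a real vector space of dimension $D(n)$.

\subsection{The first variation}

For $u,v\in E_\lambda^{p,q}$ define the function
\begin{gather}\label{theta}
 \Theta(u,v)=\sum_{l=0}^3\epsilon_l\langle A_lu,A_lv\rangle,\qquad
 (\epsilon_0,\dots,\epsilon_3)=\big(\tfrac{k+2}{k+1},-1,-1,1\big).
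\end{gather}
Its integral is zero. For $p=q=0$ the next formula is due to Apostolov, Jakobson and Kokarev \cite{AJK}.

\begin{pro}\label{first}
If $\lambda$ is the only eigenvalue in $I$ for $\omega_\varphi$, then
\begin{gather}\label{var}
 dM_I(\varphi)[\psi]_{ij}=\frac{\lambda^2}2\int_X\psi\,\Theta(u_i,u_j)\,dV .
\end{gather}
\end{pro}

\begin{proof}
Put $\omega_t=\omega_{\varphi+t\psi}$ and $\omega_t^{[j]}=\omega_t^j/j!$, with $\omega_t^{[-1]}=0$. For primitive $(a,b)$-forms the Hodge--Riemann relations read
$$
 \langle u,v\rangle\,dV=c_{a,b}\,u\wedge\bar v\wedge\omega_t^{[m-a-b]},\qquad
 c_{a,b}=i^{a-b}(-1)^{(a+b)(a+b-1)/2}.
$$
The primitive form $A_3u$ is annihilated by $L^k$. By linearity, every $u\in E_I^{p,q}$ for the metric $\omega_t$ satisfies $\ddb u\wedge\omega_t^{[k]}+\frac12\Delta u\wedge\omega_t^{[k+1]}=0$. On this space $\frac12((\Delta-\lambda)u,v)$ is therefore equal to
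$$
 h_t(u,v)=-c_{p,q}\int_X\big(\ddb u\wedge\omega_t^{[k]}+\mu\,u\wedge\omega_t^{[k+1]}\big)\wedge\bar v .
$$
By Stokes' theorem $h_t$ is a hermitian form on all $(p,q)$-forms, and $E_\lambda^{p,q}$ lies in the kernel of $h_0$. So the motion of the frame does not contribute to the derivative at $t=0$. Differentiating $\omega_t$ and integrating by parts gives
$$
 \dot h_0(u,v)=-c_{p,q}\int_X\psi\Big(\ddb u\wedge\ddb\bar v\wedge\omega_0^{[k-1]}
 +\mu\,\ddb(u\wedge\bar v)\wedge\omega_0^{[k]}\Big).
$$
In the first term insert $\ddb u=\mu(A_3u-\frac1{k+1}Lu)$, and likewise for $v$. The mixed products vanish and $c_{p+1,q+1}=-c_{p,q}$. This term thus contributes the density
$$
 \mu^2\big(\langle A_3u,A_3v\rangle-\tfrac k{k+1}\langle u,v\rangle\big).
$$
In the second term use the Leibniz rule and $c_{p+1,q}=-c_{p,q+1}=i(-1)^{p+q}c_{p,q}$. It contributes
$$
 \mu^2\big(2\langle u,v\rangle-\langle A_1u,A_1v\rangle-\langle A_2u,A_2v\rangle\big).
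$$
The sum is $\mu^2\Theta(u,v)$, and $dM_I[\psi]=2\dot h_0$.
\end{proof}

We call $\lambda$ \emph{stable} if \eqref{var} maps $C_Y^\infty$ onto $\Herm(n(\lambda))$. This is the strong Arnold hypothesis of \cite{CdV88}, taken relative to the K\"ahler symmetries. We call $\omega_\varphi$ \emph{transversal} if, for every finite set of positive eigenvalues, the maps \eqref{var} are jointly onto $\bigoplus_\lambda\Herm(n(\lambda))$.

A stable eigenvalue can be split at will. Indeed, $M_I$ is then a submersion, so it takes every value near $\lambda\Id$. The resulting eigenvalues are again stable, since their first variations are compressions of $dM_I$.

\subsection{Two lemmas on the model space}

Let $V=\C^m$ be the model space of $(1,0)$-covectors, and identify $\bar V$ with $V^*$. Denote by $\rho$ the action of $GL(V)$ and of its Lie algebra on $\wedge^*(V\oplus\bar V)$. For a unitary basis $(e_j)$ put $F_{jl}=e_je_l^*$. The spaces $P^{a,b}$, $a+b\le m$, of primitive elements are irreducible and pairwise inequivalent. A highest weight vector of $P^{a,b}$ is
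$$
 h_{a,b}=e_1\wedge\dots\wedge e_a\wedge\bar e_{m-b+1}\wedge\dots\wedge\bar e_m .
$$
Put $P=\bigoplus P^{a,b}$. For a unit vector $\zeta\in V$ let $\sigma_\zeta=\rho(\zeta\zeta^*)$. In a unitary basis containing $\zeta$, this operator multiplies a monomial by the number of factors $\zeta$ minus the number of factors $\bar\zeta$. Its eigenvalues lie in $\{-1,0,1\}$, and $\pi_\zeta^\pm=\frac12(\sigma_\zeta^2\pm\sigma_\zeta)$ is the projection for the eigenvalue $\pm1$.

Define $U(m)$-invariant real spaces of hermitian operators on $P$ by
$$
 S_0=\R\,\Id,\qquad S_{j+1}=S_j+\mathrm{span}\big\{\{\sigma_\zeta^2,M\}:\ M\in S_j,\ |\zeta|=1\big\},
$$
where $\{\cdot,\cdot\}$ is the anticommutator. Closure under Jordan products plays a similar role for laminates in the theory of composites \cite{GMS}.

\begin{lem}\label{jordan}
Let $R=\bigoplus R^{a,b}$ be a hermitian operator on $P$ which preserves bidegree and commutes with conjugation. If $\tr(MR)=0$ for all $M\in S=\bigcup S_j$, then $R=0$.
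\end{lem}

\begin{proof}
Fix a unitary basis and write $\sigma_j=\sigma_{e_j}$. For $j\ne l$, the average of $4\sigma_\zeta^2$ over $\zeta=(e_j+e^{i\theta}e_l)/\sqrt2$ is
$$
 T_{jl}=(\sigma_j+\sigma_l)^2+\{\rho(F_{jl}),\rho(F_{lj})\}.
$$
Thus $\{T_{jl},S\}\subset S$. The operator $T_{jl}$ commutes with all $\sigma_i$. It equals $4$ where $\sigma_j=\sigma_l=\pm1$, and $2$ where $\sigma_j=-\sigma_l=\pm1$. In both cases this is $3+\sigma_j\sigma_l$.

For each set $A$ of indices, $S$ contains $\prod_{j\in A}\sigma_j^2\prod_{j\notin A}(1-\sigma_j^2)$. Using the $T_{jl}$, we may multiply this element by any number of factors $\sigma_j\sigma_l$ with $j,l\in A$. So $S$ contains every even function of $(\sigma_1,\dots,\sigma_m)$. In particular it contains $\Pi_\nu+\Pi_{-\nu}$, where $\Pi_\nu$ projects onto the weight $\nu$. Conjugation exchanges the weights $\pm\nu$, so $\tr(\Pi_\nu R)=0$ for all $\nu$.

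Suppose that $R^{a,b}\ne0$, with $a+b$ maximal. Up to sign, $h=h_{a,b}$ is the only monomial of its weight of degree at most $a+b$. Hence $\langle Rh,h\rangle=0$. This holds in every unitary basis, so the Iwasawa decomposition gives $\langle R\rho(g)h,\rho(g)h\rangle=0$ for all $g\in GL(V)$. The function $\langle R\rho(g)h,\rho(g')h\rangle$ is holomorphic in $g$ and antiholomorphic in $g'$, so it vanishes identically. Irreducibility gives $R^{a,b}=0$, a contradiction.
\end{proof}

\begin{lem}\label{linear}
Let $a\ge1$, and let $A:V\to\End(P^{a,b})$ be complex linear. If $\pi_\zeta^+A(\zeta)=A(\zeta)\pi_\zeta^-$ for all unit vectors $\zeta$, then $A=0$.
\end{lem}

\begin{proof}
By homogeneity, for all $\zeta\in V$ and $F=\zeta\zeta^*$ we have
$$
 \big(\rho(F)^2+\tr(F)\rho(F)\big)A(\zeta)=A(\zeta)\big(\rho(F)^2-\tr(F)\rho(F)\big).
$$
This is a polynomial identity in $\zeta$ and $\bar\zeta$, so it remains true for $F=\zeta\eta^*$ with arbitrary $\eta$. Take $\zeta=e_1$ and $F=g^{-1}F_{11}g$, where $g=1+\sum_{j>1}t_jF_{1j}$, and abbreviate $\pi^\pm=\pi_{e_1}^\pm$. Since $\rho(F_{1j})$ raises $\sigma_{e_1}$ by one, the identity becomes
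$$
 \pi^+\rho(g)A(e_1)=A(e_1)\rho(g)^{-1}\pi^- .
$$
The range of $A(e_1)(1-\pi^-)$ is therefore orthogonal to all spaces $\rho(g^*)\pi^+P^{a,b}$. Their span contains $h_{a,b}$ and is invariant under lower triangular matrices, so it is $P^{a,b}$. As the basis was arbitrary,
$$
 A(\zeta)=A(\zeta)\pi^-_\zeta=\pi^+_\zeta A(\zeta).
$$
If $b=0$, then $\pi_\zeta^-=0$ and we are done.

Let $b\ge1$, fix $w\in P^{a,b}$, and put $f(\zeta)=A(\zeta)w$. Polarizing $\sigma_\zeta f(\zeta)=f(\zeta)$ gives $\rho(\zeta\eta^*)f(\zeta)=\langle\zeta,\eta\rangle f(\zeta)$. For $\zeta=e_1+te_2$ and $\eta=e_2$, the coefficient of $t$ is
$$
 \rho(F_{12})f(e_2)+\sigma_{e_2}f(e_1)=f(e_1).
$$
The first term lies in the kernel of $\sigma_{e_2}$, so $\pi_{e_2}^-f(e_1)=0$. Here $e_2$ is any unit vector orthogonal to $e_1$. Now $f(e_1)=e_1\wedge w'$, with $w'$ in the irreducible $U(m-1)$-module $P^{a-1,b}(e_1^\perp)$. The common kernel of the $\pi^-_{e_2}$ in this module is invariant. It does not contain the highest weight vector, because $b\ge1$. Hence $w'=0$.
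\end{proof}

\section{Asymptotic multiplicities with a sharp remainder}

For $p+q\le m-1$ and $0\le k\le m-1$ define the positive integers
$$
 r_{p,q}=\binom{m-1}p\binom{m-1}q-\binom{m-1}{p-1}\binom{m-1}{q-1},\qquad
 r_k=\sum_{p+q=m-1-k}r_{p,q}.
$$

\begin{theorem}\label{weyl}
For every K\"ahler metric on $X$,
\begin{gather}
 \sum_{0<\lambda'\le\lambda}n_{p,q}(\lambda')=r_{p,q}\frac{\Vol(X)}{(4\pi)^mm!}\,\lambda^m+O(\lambda^{m-1/2}),\label{w1}\\
 \frac1{N(\lambda)}\sum_{0<\lambda'\le\lambda}m_k(\lambda')=\frac{r_k}{4^m}+O(\lambda^{-1/2}).\label{w2}
\end{gather}
In both formulas $O$ can be replaced by $o$ if the periodic geodesics have measure zero. This is the case for a generic metric in the class (with $Y=X$). Neither replacement is possible for the Fubini--Study metric on $\CP^m$, $m\ge2$.
\end{theorem}

The proof reduces the problem to the sharp Weyl law. For a self-adjoint operator of Laplace type on a hermitian bundle of rank $r$ over $X$, the counting function is $r\Vol(X)\lambda^m/((4\pi)^mm!)+O(\lambda^{m-1/2})$. The remainder is $o(\lambda^{m-1/2})$ if the periodic geodesics have measure zero. See \cite{Hor,DG} for scalar operators and \cite{Ivr} for bundles.

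\begin{proof}
Let $N^{a,b}$ count the positive eigenvalues on the bundle of primitive $(a,b)$-forms, whose rank is $\binom ma\binom mb-\binom m{a-1}\binom m{b-1}$. Inverting \eqref{prim} shows that the left side of \eqref{w1} equals
\begin{gather}\label{invert}
 \sum_{a\le p,\ b\le q}(-1)^{p-a+q-b}N^{a,b}(\lambda).
\end{gather}
Since $\sum_{a\le p}(-1)^{p-a}\binom ma=\binom{m-1}p$, the Weyl law gives \eqref{w1}, \eqref{w2} and their versions with $o$.

We next prove the genericity statement. Let $\Phi_\varphi$ be the time-one map of the geodesic flow on $TX\setminus0$. Suppose that $v$ generates a closed geodesic $\gamma$ of least period one. We claim that, in a chart, the map $(\varphi,v)\mapsto\Phi_\varphi(v)-v$ has rank at least two there. Its derivative under dilation of $v$ is the generator of the flow. Choose $t_0\in(0,1)$ such that $\gamma(t_0)$ is not a self-intersection. Near this point take a function $y$ which vanishes on $\gamma$ and has gradient $J\dot\gamma$ along $\gamma$. Vary the potential by $\psi=\chi y^3$, where $\chi\ge0$ has small support and $\chi(\gamma(t_0))>0$. The variation of the metric is the $J$-invariant part of $\nabla^2\psi$. Along $\gamma$ it vanishes, and $\nabla^3\psi=6\chi\,dy^{\otimes3}$. So the variation $Z$ of the geodesic satisfies
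$$
 Z''+R(Z,\dot\gamma)\dot\gamma=c\chi J\dot\gamma,\qquad Z(0)=Z'(0)=0,
$$
with a constant $c\ne0$. Thus $Z$ is normal to $\gamma$. Integration against a Jacobi field equal to $J\dot\gamma$ at $t_0$ shows that $(Z(1),Z'(1))\ne0$. This proves the claim.

Apply Lemma \ref{sard} to all pairs of components of $\Phi_\varphi(v)-v$ in countably many charts. For generic $\varphi$, the vectors of least period one lie in countably many submanifolds of codimension two. Their radial projection to the unit sphere bundle is the set of periodic directions, which therefore has measure zero.

Finally consider $\CP^m$. Its spectrum was computed in \cite{IT}, and we recall what is needed. By Frobenius reciprocity and the branching rule, a representation of $U(m+1)$ with highest weight $\kappa=(\kappa_0,\dots,\kappa_m)$ occurs in the primitive $(a,b)$-forms exactly when $\sum\kappa_i=0$ and $\kappa$ interlaces $(1^a,0^{m-a-b},(-1)^b)$. It then occurs once. (The dual convention only exchanges $a$ and $b$.) The non-zero weights that arise are
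\begin{gather}\label{kappa}
 \kappa=(s-p,1^p,0^k,(-1)^q,q-s),\qquad s>\max(p,q),
\end{gather}
and this weight occurs when $a-p,\,b-q\in\{0,1\}$. By the equivariant form of \eqref{invert}, it occurs once among the primitive co-closed forms, in bidegree $(p,q)$. Up to a fixed scale, $\Delta$ acts on it by the Casimir value
$$
 \sum_i\kappa_i(\kappa_i+m-2i)=2s(s+k+1)=\tfrac12\big((2s+k+1)^2-(k+1)^2\big).
$$
So the sum in \eqref{w1} has only $O(\lambda^{1/2})$ non-zero terms, and $n_{p,q}(\lambda)\ge c\lambda^{m-1/2}$ for infinitely many $\lambda$. This shows that \eqref{w1} is optimal. Different values of $k$ share only finitely many eigenvalues, so $V_\lambda$ is a multiple of $H_k$ for large $\lambda$ in this sequence. There the function $\sum_{\lambda'\le\lambda} m_k(\lambda')-4^{-m}r_kN(\lambda)$ jumps by $(1-4^{-m}r_k\dim H_k)\,m_k(\lambda)$. The factor in brackets is positive for $m\ge2$, because $\sum_kr_k\dim H_k=4^m$. Hence \eqref{w2} is optimal too.
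\end{proof}

\section{Transversality in a K\"ahler class}

Fix a ball $U$, relatively compact in a holomorphic chart contained in $Y$. The Gram--Schmidt process applied to the coordinate differentials gives a unitary coframe that depends smoothly on $\varphi$. We use it to regard forms on $U$ as functions with values in $\wedge^*(V\oplus\bar V)$.

\subsection{Oscillating potentials}

Suppose that $\Lambda>0$ is not an eigenvalue for $\omega_\varphi$. Let $\cW$ be the sum of the eigenspaces below $\Lambda$, and let $\Pi$ be the projection onto it. These spaces form a smooth bundle near $\varphi$.

Identify the form bundles of nearby metrics isometrically, using the positive square root of the quotient of the metrics. Let $\dot\Delta_\psi$ be the derivative of $\Delta$ in the direction $\psi$ under this identification. For an eigenform $w\in\cW$ with eigenvalue $\lambda$, set
$$
 R_\psi w=-(\Delta-\lambda)^{-1}(1-\Pi)\dot\Delta_\psi w+\rho(Z_\psi)w\qquad\text{on }U,
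$$
and extend linearly to $\cW$. The last term accounts for the rotation of the Gram--Schmidt coframe relative to our identification. Thus $Z_\psi$ takes values in $\mathfrak u(m)$ and is a pointwise linear function of $\ddb\psi$.

Let $w$ be a smooth section of the bundle $\cW$. If its value at $\varphi$ is an eigenform, then differentiating the section $(\Delta-\lambda)w$, which vanishes at $\varphi$, gives $(\Delta-\lambda)\dot w+\dot\Delta_\psi w\in\cW$. By linearity, the components of any smooth section satisfy
\begin{gather}\label{modW}
 dw(\varphi)[\psi]-R_\psi w\in\cW|_U .
\end{gather}
We extend all derivatives complex linearly in $\psi$.

Let $x_0\in U$. After an affine change of coordinates, $x_0=0$ and $\omega_\varphi(x_0)=\frac i2\sum dz_j\wedge d\bar z_j$. The unit covector $\zeta$ in the direction of $dz_1$ can be prescribed arbitrarily. Write $z_1=s+it$ and $\sigma=\sigma_\zeta$. Take a real $\chi\in C_c^\infty(U)$ equal to one near $x_0$, and put
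$$
 \psi_\tau=-4\tau^{-2}\chi e^{i\tau s}.
$$

\begin{lem}\label{wkb}
There are differential operators $B_0,B_1$, of orders zero and at most one, such that for all $w\in\cW$
$$
 e^{-i\tau s}R_{\psi_\tau}w=B_0w+\tau^{-1}B_1w+O(\tau^{-2})
$$
in $C^\infty$ as $\tau\to\pm\infty$. At $x_0$ one has, for some $Z\in\mathfrak u(m)$,
$$
 B_0=-\sigma^2+\rho(Z),\qquad B_1=2\sigma\partial_t-2i\sigma^2\partial_s+(\text{order zero}).
$$
\end{lem}

\begin{proof}
With $\theta=\ddb\psi$, the form $\dot\Delta_\psi w$ is a universal sum of contractions of $\nabla^2\theta\otimes w$, $\nabla\theta\otimes\nabla w$, $\theta\otimes\nabla^2w$ and $\mathrm{Rm}\otimes\theta\otimes w$. Hence there is a finite expansion
$$
 \dot\Delta_{\psi_\tau}=e^{i\tau s}(\tau^2D_0+\tau D_1+\cdots),
$$
where $D_0$ has order zero and $D_1$ has order at most one. At $x_0$, the operator $D_0$ and the principal part of $D_1$ can be computed on flat space with $\chi=1$.

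There the metric varies among products $e^{2h}|dz_1|^2+\sum_{j>1}|dz_j|^2$, with $\dot h=\frac14\partial_s^2\psi=e^{i\tau s}$. Consider the coefficient of a monomial in the coframe $e^hdz_1,dz_2,\dots$ and its conjugate. The Laplacian of the first factor acts on it by
$$
 -4e^{-2h}\partial_{z_1}\partial_{\bar z_1}\quad(\sigma=0),\qquad
 -4e^{-h}\partial_{z_1}e^{-2h}\partial_{\bar z_1}e^{h}\quad(\sigma=1),
$$
and by the conjugate of the last operator if $\sigma=-1$. Linearizing at $h=0$ gives, in all three cases,
$$
 \dot\Delta_{\psi_\tau}=e^{i\tau s}\big(\tau^2\sigma^2-2\tau\sigma\partial_t+2\partial_s^2+2\partial_t^2\big).
$$

Back on $X$, we have $e^{-i\tau s}(\Delta-\lambda)e^{i\tau s}=\tau^2|ds|^2+\tau\mathcal L+\Delta-\lambda$, where $\mathcal L$ has principal part $-2i\partial_s$ at $x_0$. So the equation $(\Delta-\lambda)v=-\dot\Delta_{\psi_\tau}w$ can be solved to any order by a series $e^{i\tau s}\sum\tau^{-j}v_j$ supported in $\operatorname{supp}\chi$. Its first terms are
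$$
 v_0=-|ds|^{-2}D_0w,\qquad v_1=-|ds|^{-2}(D_1w+\mathcal Lv_0),
$$
and these formulas do not involve $\lambda$. The projection $\Pi$ of each oscillatory term is $O(\tau^{-\infty})$. By elliptic estimates, the series is thus the asymptotic expansion in $C^\infty$ of the first term of $R_{\psi_\tau}w$. The second term adds only operators of order zero. Its leading coefficient lies in $\rho(\mathfrak u(m))$, because the leading coefficient of $\ddb\psi_\tau$ is real.
\end{proof}

\subsection{Quadratic relations between eigenforms}

Locally in $\varphi$, choose smooth frames $(w_i^{a,b})$ of the primitive $(a,b)$-forms in $\cW$, with $w_i^{b,a}=\overline{w_i^{a,b}}$. Let $c=(c^{a,b})$ consist of hermitian matrices with $c^{b,a}=\overline{c^{a,b}}$. Put
\begin{gather}\label{kernel}
 K^{a,b}(x,y)=\sum_{i,j}c^{a,b}_{ij}\,w^{a,b}_i(x)\,w_j^{a,b}(y)^*,\qquad K=\bigoplus K^{a,b}.
\end{gather}
For $x,y\in U$ this is an endomorphism of $P$. We call $\varphi$ \emph{exceptional} if, for some $\Lambda$, there is such a kernel with $\tr K(x,x)=0$ on $U$ and with $c^{a,b}\neq0$ for some $(a,b)$ with $a\ge1$.

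\begin{pro}\label{petri}
A generic family contains no exceptional potential.
\end{pro}

Statements of this kind were proved for eigenfunctions in \cite{GK}, and for kernels and cokernels of Cauchy--Riemann operators by Wendl \cite{Wen}.

\begin{proof}
Countably many choices of $\Lambda$ and of local frames suffice, so we fix one. Consider the following conditions on $(\varphi,c)$, each required for all $x\in U$:
\begin{align*}
 (\mathrm I_j)\qquad&\tr(MK(x,x))=0\quad\text{for all }M\in S_j &&(j\ge0),\\
 (\mathrm{II}_\ell)\qquad&\partial_x^\alpha K^{a,b}(x,y)|_{y=x}=0\quad\text{for }|\alpha|<\ell,\ a\ge1&&(\ell\ge1).
\end{align*}
Each has the form $F(\varphi,c)=0$, where $F$ is a smooth map into vector valued functions on $U$.

Suppose that $d_\varphi F$ has infinite rank at a zero of $F$. Then, for any $N$, some $N$ values of components of $F$ at rational points of $U$ form a map $G$ with a regular zero. There are countably many such maps, and we may take $N>d+\dim\{c\}$. Lemma \ref{sard} therefore shows that, along a generic family,
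\begin{gather}\label{finrank}
 F(\varphi_\beta,c)=0\quad\Longrightarrow\quad d_\varphi F(\varphi_\beta,c)\text{ has finite rank},
\end{gather}
for all $c$ and all our conditions. Assume \eqref{finrank} and $(\mathrm I_0)$. We shall derive all the other conditions in turn.

We use the following observation. If the functions
$$
 e^{i\tau s}\big(f_0+\tau^{-1}f_1+O(\tau^{-2})\big)
$$
lie in a fixed finite dimensional space, then $f_0=f_1=0$. Indeed, they tend to zero weakly in $L^2(U)$, hence in norm, so $f_0=0$. The same argument applies after multiplication by $\tau$.

By \eqref{modW}, the derivative of $K$ in the direction $\psi_\tau$ is, modulo a fixed finite dimensional space,
\begin{gather}\label{dK}
 \sum c_{ij}\Big(R_{\psi_\tau}w_i(x)\,w_j(y)^*+w_i(x)\,\big(R_{\psi_{-\tau}}w_j(y)\big)^*\Big).
\end{gather}

\emph{Step 1: the diagonal.} Assume $(\mathrm I_j)$ and let $M\in S_j$. Apply the observation to the derivative of $\tr(MK(x,x))$. By Lemma \ref{wkb}, the equation $f_0(x_0)=0$ reads
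$$
 -\tr\big(\{\sigma^2,M\}K(x_0,x_0)\big)+\tr\big([M,\rho(Z)]K(x_0,x_0)\big)=0 .
$$
The second term vanishes because $S_j$ is $U(m)$-invariant. As $x_0$ and $\zeta$ are arbitrary, $(\mathrm I_{j+1})$ follows. Hence all $(\mathrm I_j)$ hold, and Lemma \ref{jordan} gives $(\mathrm{II}_1)$.

\emph{Step 2: the jets.} Assume $(\mathrm{II}_\ell)$ and fix $(a,b)$ with $a\ge1$. The kernel $K^{a,b}$ vanishes to order $\ell$ along the diagonal. Its Taylor polynomial of degree $\ell$ at $(x_0,x_0)$ is therefore $T(x-y)$, where $T$ is homogeneous of degree $\ell$ with values in $\End(P^{a,b})$. We show that $T=0$.

Let $\mathcal D$ be a product of $\ell-1$ derivatives in the real coordinates other than $s$. It commutes with $e^{i\tau s}$. Apply $\mathcal D_x$ to \eqref{dK} and set $y=x$. Terms with fewer than $\ell$ derivatives of $K^{a,b}$ vanish, so the equation $f_1(x_0)=0$ becomes
$$
 2\mathcal D\big(\{\sigma,\partial_tT\}-i[\sigma^2,\partial_sT]\big)=0 .
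$$
The polynomial in brackets is homogeneous of degree $\ell-1$, so it vanishes on the hyperplane $s=0$. It equals $i(G_1-G_2)$, where
$$
 G_1=\{\sigma,\partial_{z_1}T\}-[\sigma^2,\partial_{z_1}T],\qquad
 G_2=\{\sigma,\partial_{\bar z_1}T\}+[\sigma^2,\partial_{\bar z_1}T].
$$
Thus $z_1G_1+\bar z_1G_2=0$ when $s=0$. This expression is unchanged if the coordinate $z_1$ is replaced by $e^{i\theta}z_1$, and the argument applies to every such coordinate. Hence it vanishes identically.

Split $T$ into blocks according to the eigenvalues $\nu$ and $\nu'$ of $\sigma$ on the left and on the right. If $\nu+\nu'=0$, the corresponding blocks of $G_1$ and $G_2$ are zero. Otherwise $|\nu-\nu'|\le1$. A monomial of $T$ of bidegree $(j,l)$ in $(z_1,\bar z_1)$ then enters $z_1G_1$ and $\bar z_1G_2$ with the factors
$$
 (\nu+\nu')(1-\nu+\nu')\,j\qquad\text{and}\qquad(\nu+\nu')(1+\nu-\nu')\,l .
$$
These never have opposite signs, so no cancellation is possible. Therefore $G_1=G_2=0$.

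Fix a point $z$ and let the direction $\zeta$ vary. Both $\partial_{\bar z_1}T(z)$ and $(\partial_{z_1}T(z))^*$ are complex linear in $\zeta$. The equations $G_2=0$ and $G_1^*=0$ say that each satisfies the hypothesis of Lemma \ref{linear}. So $dT=0$, and $T=0$ because $\ell\ge1$. This proves $(\mathrm{II}_{\ell+1})$.

\emph{Step 3: unique continuation.} Let $y\in U$ and $a\ge1$. Each column of $K^{a,b}(\cdot,y)$ is a finite sum of eigenforms and vanishes to infinite order at $y$. Applying polynomials in $\Delta$ shows that the same is true of its component in each eigenspace. By Aronszajn's theorem \cite{Aro}, an eigenform on a connected manifold which vanishes to infinite order at a point is zero. Since the $w_i^{a,b}$ are linearly independent, $\sum_jc^{a,b}_{ij}w^{a,b}_j(y)^*=0$ on $U$ for each $i$. The same continuation argument now gives $c^{a,b}=0$.
\end{proof}

\subsection{Eigenspaces in generic families}

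\begin{theorem}\label{arnold}
Let $\cB$ be a closed manifold of any dimension $d\ge0$. A generic family $(\varphi_\beta)_{\beta\in\cB}$ has the following properties.
\begin{enumerate}
\item Every metric $\omega_{\varphi_\beta}$ is transversal.
\item For each non-zero symmetric array $n$, the set
$$
 \Sigma_n=\{(\beta,\lambda)\in\cB\times(0,\infty):\ V_\lambda(\omega_{\varphi_\beta})\text{ has type }n\}
$$
is a submanifold of dimension $d+1-D(n)$. In particular it is empty if $d<D(n)-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\omega_\varphi$ is not transversal. By Proposition \ref{first} there are finitely many $C^\lambda\in\Herm(n(\lambda))$, not all zero, such that $\sum C^\lambda_{ij}\Theta(u_i,u_j)=0$ on $U$. The sum runs over the eigenvalues, the bidegrees, and the frames of $E_\lambda^{p,q}$. Put
$$
 K(x,y)=\sum C^\lambda_{ij}\sum_{l=0}^3\epsilon_l\,A_lu_i(x)\,\big(A_lu_j(y)\big)^* .
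$$
Conjugation commutes with $A_0$ and $A_3$ and exchanges $A_1$ with $A_2$. So $K$ has the form \eqref{kernel}, and $\tr K(x,x)=0$ on $U$ by \eqref{theta}. By the orthogonality in \eqref{prim}, the operator with kernel $K$ has the matrix $-(C^\lambda)^{p,q}$ on $A_1E_\lambda^{p,q}$. Hence some block $K^{p+1,q}$ is non-zero, and $\varphi$ is exceptional. Proposition \ref{petri} gives (1).

For (2), apply Lemma \ref{sard} to the maps $G(\varphi,\lambda)=M_I(\varphi)-\lambda\Id$. It suffices to use intervals with rational endpoints and countably many local frames. Near a point of $\Sigma_n$, choose $I$ to isolate the eigenvalue. Then $G$ takes values in $\Herm(n)$, and $\Sigma_n$ is locally the zero set of $G(\varphi_\beta,\lambda)$. The zeros are regular by (1), so this map is a submersion.
\end{proof}

\begin{cor}\label{generic}
Along a generic one-parameter family, $\dim E^{p,q}_\lambda\le1$ for all $p,q$, all $\lambda>0$ and all values of the parameter. For a generic metric, every eigenspace with positive eigenvalue is either a single $H_k$ generated by a real $(p,p)$-form, or a sum $H_k\oplus H_k$ generated by a $(p,q)$-form with $p\ne q$ and its conjugate. Moreover, the distinct positive eigenvalues of a generic metric are algebraically independent over $\mathbb Q$.
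\end{cor}

\begin{proof}
If some $n_{p,q}\ge2$, then $D(n)\ge3$. The two modules described are those with $D(n)=1$. This gives the first two claims.

Fix $N$. Consider the potentials for which the first $N$ distinct positive eigenvalues have $D(n)=1$ and have independent differentials. They form an open set, which is dense by Theorem \ref{arnold}. On it the eigenvalues define a submersion to $\R^N$. The preimage of the zero set of a non-zero polynomial is therefore nowhere dense. There are countably many $N$ and countably many rational polynomials.
\end{proof}

\begin{rem}
Generic eigenspaces are thus irreducible under $\mathfrak g$, conjugation and the bidegree projections. The projections are not mentioned in \cite[Remark 4.2]{JSZ}, but they are needed when $m\ge2$. If $0\ne u\in E^{p,q}_\lambda$ and $p\ne q$, then $u+\bar u$ generates a proper submodule which is invariant under conjugation.
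\end{rem}

\section{Eigenspaces of prescribed type}

It remains to show that every type occurs. We follow Colin de Verdi\`ere's strategy \cite{CdV86} of transplanting a stable eigenvalue from a model space. Our models are perturbations of the Fubini--Study form $\omega_{FS}=\ddb\log(1+|z|^2)$.

\subsection{Projective space}

\begin{pro}\label{model}
Let $X=\CP^m$, $\omega=\omega_{FS}$, and let $Y$ be a closed ball in $\C^m$. Let $p+q\le m-1$ and $r\ge1$. For some $\varphi\in\cK$ there is a stable eigenvalue with $n_{p,q}=n_{q,p}=r$ and with all other entries of its type equal to zero.
\end{pro}

The second half of the proof is a nonlinear version of the fact that a large linear space of symmetric matrices contains a non-zero matrix whose top eigenvalue has high multiplicity \cite{FL}.

\begin{proof}
Let $E=E_\lambda^{p,q}$ be the Fubini--Study eigenspace with highest weight \eqref{kappa}, and let $N=\dim E$. We saw that $N\ge cs^{2m-1}$ for infinitely many $s$, and we consider only those. Let $\cT$ be the space of all first variations \eqref{var} on $E$. Its elements are traceless, because $\sum_i\Theta(u_i,u_i)$ is constant by homogeneity and has integral zero. We claim that
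\begin{gather}\label{big}
 \dim\cT\ge cs^{1/2}N .
\end{gather}

By analyticity, $\dim\cT$ is the dimension of the span of the functions $\Theta(u_i,u_j)$ on $\CP^m$. This is the rank of the non-negative operator with kernel
$$
 G(x,y)=\sum_{i,j}\Theta(u_i,u_j)(x)\,\overline{\Theta(u_i,u_j)(y)}
 =\sum_{l,l'}\epsilon_l\epsilon_{l'}\Big|\sum_iA_lu_i(x)\,(A_{l'}u_i(y))^*\Big|^2 .
$$
The evaluation maps $\mathrm{ev}_l:u\mapsto A_lu(x)$ are equivariant for the stabilizer of $x$, with inequivalent irreducible targets. So the operators $\mathrm{ev}_l^*\mathrm{ev}_l$ on $E$ have orthogonal ranges. The one with $l=0$ has trace $N/\Vol(X)$ and rank at most $4^m$. Since $G(x,x)$ is the squared Hilbert--Schmidt norm of $\sum\epsilon_l\mathrm{ev}_l^*\mathrm{ev}_l$, we get $\tr G\ge cN^2$.

Sogge's estimate \cite{Sog} gives $\|f\|_4^4\le Cs^{\max(m-1/2,\,2m-2)}\|f\|_2^4$ for scalar eigenfunctions with eigenvalue $O(s^2)$ in real dimension $2m$. The same bound holds for forms $w\in A_lE$. To see this, fix a finite dimensional invariant space of forms which spans every fibre. Tensoring with a fixed representation shifts highest weights by a bounded amount. So the pointwise inner products of $w$ with these forms are sums of boundedly many scalar eigenfunctions with eigenvalue $O(s^2)$.

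For fixed $y$, the columns of $\sum_iA_lu_i(\cdot)(A_{l'}u_i(y))^*$ lie in $A_lE$ and have squared $L^2$ norm at most $N/\Vol(X)$. Hence $\tr G^2\le Cs^{2m-3/2}N^2$. The inequality $\operatorname{rank}G\ge(\tr G)^2/\tr G^2$ now yields \eqref{big}.

Fix $s$ such that $\dim\cT>2rN+1$. Choose a Euclidean norm on $\cT$ and a linear right inverse $T\mapsto\psi_T$ of the first variation. Since the matrices are traceless, there is $R$ such that the top eigenvalue of $T$ is at least $2$ when $|T|=R$. Let $I$ isolate $\lambda$. For small $\varepsilon>0$ put $\varphi_T=\varepsilon\psi_T$ and
$$
 M(T)=\varepsilon^{-1}\big(M_I^{p,q}(\varphi_T)-\lambda\Id\big),\qquad |T|\le R .
$$
Given $\eta>0$, we can choose $\varepsilon$ so that $M(T)-T$ has $C^2$ norm less than $\eta$. Embed the ball in a torus and extend the family by a cut-off. By Theorem \ref{arnold}, we may perturb the family so that all its metrics are transversal and the $C^2$ bound persists.

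Let $T$ have maximal norm subject to $|T|\le R$ and $M(T)\le\Id$. If $\eta$ is small, then $|T|<R$, and so $1$ is an eigenvalue of $M(T)$. Let $F$ be its eigenspace, and suppose that $\dim F<r$. Counting linear conditions, we find a unit vector $S\in\cT$, orthogonal to $T$, such that $dM(T)[S]$ annihilates $F$. For small $t$ the matrix $M(T)+t\,dM(T)[S]$ is the identity on $F$ and is less than the identity on $F^\perp$. Thus $T'=T+tS$ satisfies $M(T')\le(1+\eta t^2)\Id$. For $\theta=2\eta t^2$ and small $\eta$,
$$
 M((1-\theta)T')=(1-\theta)M(T')+O(\eta\theta)\le\Id,
$$
where the implied constant depends only on $R$. On the other hand,
$$
 |(1-\theta)T'|^2=(1-2\eta t^2)^2(|T|^2+t^2)>|T|^2
$$
if $4\eta R^2<1$ and $t\neq0$ is small. This contradicts maximality.

We have found a stable eigenvalue with $n_{p,q}\ge r$. Splitting it gives the required type.
\end{proof}

\subsection{Arbitrary K\"ahler classes}

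\begin{theorem}\label{realize}
Let $(X,\omega)$ be any compact connected K\"ahler manifold of complex dimension $m$. Let $n=(n_{p,q})_{p+q\le m-1}$ be a non-zero symmetric array of non-negative integers. Then there is $\varphi\in\cK$ such that $\omega_\varphi$ has a stable positive eigenvalue of type $n$.
\end{theorem}

\begin{proof}
\emph{Step 1: the metrics.} For each $p\ge q$ with $n_{p,q}>0$ take the metric of Proposition \ref{model} with $r=n_{p,q}$. Rescale these metrics so that the distinguished eigenvalues have a common value $\lambda_0$. The scale factors $\kappa_\alpha$ are as small as we wish if $\lambda_0$ is large. On the disjoint union $X'$ of these projective spaces, $\lambda_0$ is stable of type $n$. So there are metrics
$$
 \omega'_\beta=\kappa_\alpha\omega_{FS}+\ddb\psi_\beta ,
$$
with $\beta$ in a small closed ball about $0$ in $\Herm(n)$, such that $M'_I(\beta)=\lambda_0\Id+\beta$. Here $I$ isolates $\lambda_0$, and primes refer to $X'$. The $\psi_\beta$ are supported in a fixed compact subset of the union $\Omega$ of the affine parts.

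Choose disjoint coordinate balls in $Y$, one for each component of $X'$. In each take a cut-off $\chi$ equal to one for $|z|\le r_0$, and set
$$
 \omega_{\delta,\beta}=\omega+\ddb\Big(\kappa_\alpha\chi\log(\delta^2+|z|^2)+\psi_\beta(z/\delta)\Big).
$$
For $|z|\le r_0$ this is $\omega$ plus the pull-back of $\omega'_\beta$ under $z\mapsto[\delta:z]$. Elsewhere it is $\omega+O(\kappa_\alpha)$, uniformly in small $\delta$. We fix $\lambda_0$ so large that these forms are at least $\omega/2$. In the coordinates $z/\delta$ they converge to $\omega'_\beta$ in $C^\infty_{\rm loc}(\Omega)$ as $\delta\to0$. We use these coordinates to identify compact subsets of $\Omega$ with subsets of $X$.

\emph{Step 2: the counting function.} We claim that, for fixed $\Lambda$, the number of eigenvalues of $\Delta_{\delta,\beta}$ below $\Lambda$ is bounded uniformly in $\delta$ and $\beta$.

Put $z_0=\delta$ and fix $0<c<(m+1)^{-1/2}$. Cover $X$ by the complement of the balls $|z|\le r_0/2$ and, in each coordinate ball, by the sets
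$$
 O_j=\{|z|<r_0,\ |z_j|^2>c^2(\delta^2+|z|^2)\},\qquad 0\le j\le m .
$$
Pulling back fixed cut-offs from $X$ and from $\CP^m$ gives functions $\chi_i$ subordinate to this cover, with $\sum\chi_i^2=1$ and with uniformly bounded gradients. On the first set the metric is uniformly comparable to $\omega$, and on $O_0$ it is comparable to the Fubini--Study metric. On $O_j$, $j\ge1$, put $x=z_j$, $y=\delta/x$ and $\xi_i=z_i/z_j$ for $i\ne 0,j$. These functions are bounded, and the metric is comparable to $|dx|^2+|dy|^2+|d\xi|^2$. So $O_j$ is uniformly quasi-isometric to an open subset of $S_\delta\times\CP^{m-1}$, where $S_\delta$ is the Riemann sphere with the metric
$$
 \frac{|dx|^2}{(1+|x|^2)^2}+\frac{|dy|^2}{(1+|y|^2)^2},\qquad xy=\delta .
$$

The area form of $S_\delta$ is the sum of two round area forms in the same conformal class, and the Dirichlet integral is conformally invariant. Suppose a function is orthogonal, for each round metric, to the eigenfunctions of that metric below $2\Lambda$. Then its Rayleigh quotient on $S_\delta$ is at least $\Lambda$. This bounds the counting function of $S_\delta$ on functions. The bound extends to forms by the Hodge decomposition on a surface, and to $S_\delta\times\CP^{m-1}$ by separation of variables.

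Extend the metric $\omega_{\delta,\beta}$ from a neighbourhood of $\operatorname{supp}\chi_i$ to a uniformly comparable Riemannian metric on the corresponding closed manifold. By Dodziuk's theorem \cite{Dod}, uniformly comparable metrics on a closed manifold have uniformly comparable Hodge eigenvalues. So these extensions have uniformly bounded counting functions. The map $w\mapsto(\chi_iw)_i$ is isometric, and
$$
 \sum_i\|(d+d^*)(\chi_iw)\|^2\le2\|(d+d^*)w\|^2+C\|w\|^2 .
$$
The claim follows from the min-max principle.

\emph{Step 3: spectral kernels.} For $f\in C_c^\infty(\R)$, the kernel of $f(\Delta_{\delta,\beta})$ converges to that of $f(\Delta'_\beta)$ in $C_{\rm loc}^\infty(\Omega\times\Omega)$, uniformly in $\beta$.

Indeed, $X'\setminus\Omega$ has real codimension two. So an eigenform $w$ of $d+d^*$ on $X'$, with eigenvalue $\nu$, can be approximated in $H^1$ by a form $\tilde w$ with compact support in $\Omega$. For small $\delta$, the form $(d+d^*-\nu)\tilde w$ is small in $L^2(X)$. Hence so is $f(\Delta_{\delta,\beta})\tilde w-f(\nu^2)\tilde w$. The eigenforms span a dense subspace and $\|f(\Delta_{\delta,\beta})\|\le\sup|f|$, so the kernels converge as distributions. Interior elliptic estimates bound all their derivatives locally, which gives smooth convergence. The argument also applies along convergent sequences of parameters $\beta$, which gives uniformity.

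\emph{Step 4: the other eigenvalues.} For $f\in C_c^\infty(I)$ put
$$
 h_\delta(\beta)=\tr f(\Delta_{\delta,\beta})-\tr f(\Delta'_\beta).
$$
The derivative of either trace in $\beta$ is $\tr(\dot\Delta f'(\Delta))$. The differential operators $\dot\Delta$ are supported in a fixed compact subset of $\Omega$, and their coefficients converge. By Step 3, $dh_\delta\to0$ uniformly. By Step 2 there is a sequence $\delta\to0$ along which the eigenvalues of $\Delta_{\delta,0}$ in $\bar I$ are constant in number and converge. Let $Z$ be the finite set consisting of their limits and $\lambda_0$. Along this sequence, $h_\delta\to0$ uniformly whenever $f$ vanishes on $Z$.

Choose $\lambda_1\notin Z$ close to $\lambda_0$, and put $\beta_1=(\lambda_1-\lambda_0)\Id$. Let $I_1$ be an open interval about $\lambda_1$ whose closure lies in the interior of $I\setminus Z$. Restrict $\beta$ to a small closed ball about $\beta_1$, on which the spectrum of $M'_I(\beta)$ stays in $I_1$. Test functions $f\ge0$ concentrated near the endpoints of $I_1$ show that, for small $\delta$, there are no eigenvalues of $\Delta_{\delta,\beta}$ in a fixed neighbourhood of these endpoints. So $\Pi_{I_1}=f(\Delta)$ on both $X$ and $X'$, for one fixed $f$ vanishing on $Z$. Since $h_\delta\to0$, the two projections have the same rank for small $\delta$.

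\emph{Step 5: conclusion.} By Section \ref{types}, the projection onto $E_{I_1}$ is a finite sum of natural differential operators composed with functions of $\Delta$. Step 3 therefore applies to it. Choose forms of pure bidegree with compact support in $\Omega$, compatibly with conjugation, whose projections are bases of the spaces $E_{I_1}^{p,q}$ on $X'$. We shrink the ball about $\beta_1$ if necessary. For small $\delta$ their projections on $X$ are linearly independent. They are bases, because the ranks in Step 4 agree.

Orthonormalize these bases. The frames converge in $C^\infty_{\rm loc}(\Omega)$, and the matrices $M_{I_1}(\delta,\beta)\in\Herm(n)$ converge uniformly to $M'_{I_1}(\beta)$. The limit is a local diffeomorphism at $\beta_1$, where its value is $\lambda_1\Id$. By Brouwer's theorem there are $\beta_\delta\to\beta_1$ with $M_{I_1}(\delta,\beta_\delta)=\lambda_1\Id$. Thus $\lambda_1$ is an eigenvalue of type $n$ for $\omega_{\delta,\beta_\delta}$. By \eqref{var} and the convergence of the frames, its first variation in the directions of $\beta$ tends to the invertible map $dM'_{I_1}(\beta_1)$. So it is stable for small $\delta$.
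\end{proof}

\begin{cor}\label{sharp}
The following statements hold in every K\"ahler class.
\begin{enumerate}
\item There is a non-empty open set of $d$-parameter families in which an eigenspace of type $n$ occurs if and only if $d\ge D(n)-1$.
\item Every finite sequence of non-zero symmetric arrays is the sequence of types of consecutive eigenspaces of some metric.
\item Non-negative integers $m_0,\dots,m_{m-1}$, not all zero, are the multiplicities $m_k(\lambda)$ of an eigenspace of some metric if and only if $m_k$ is even whenever $m-k$ is even.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), necessity is Theorem \ref{arnold}. If $d\ge D(n)-1$, take a family through the metric of Theorem \ref{realize} for which $(\beta,\lambda)\mapsto M_I(\varphi_\beta)-\lambda\Id$ is a submersion at that metric. The zero persists for nearby families. For (2), realize the sum of the arrays and split the eigenvalue. For (3), recall that $m_k=\sum_{p+q=m-1-k}n_{p,q}$. This sum contains a diagonal entry exactly when $m-k$ is odd, and the other entries come in equal pairs.
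\end{proof}

The construction does not control the position of these eigenspaces in the spectrum. It does show that the asymptotic law \eqref{jsz} imposes no restriction on the types in a finite block of consecutive eigenspaces.

\end{document}
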